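# Cross-Section Correlations in Chaotic Scattering with Controlled Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cross-section autocorrelation function of chaotic scattering has been approximated by rescaling a function calculated by Davis and Boosé. We show that the error of that prescription does not vanish for isolated resonances, and we replace the rescaling by an average over the energy difference. For inelastic scattering the relative error of the new formula is at most a constant times $\min\{\Gamma/d,(d/\Gamma)^2\}$. The constant is independent of the energy, the number of channels and the transmission coefficients. A similar bound holds for elastic scattering. The proof also gives an expansion in $d/\Gamma$, with uniform remainder, of every $S$-matrix cumulant at arbitrary energies.

## 1. Purpose

The random-matrix theory of chaotic scattering predicts fluctuations from the average $S$-matrix and the mean level spacing $d$. These fix the Weisskopf width $\Gamma$, and experiments cover both small and large values of $\Gamma/d$. The two-point function of $S$ is known exactly [1]. So are certain three- and four-point functions, calculated by Davis and Boosé [2]. The cross-section autocorrelation function contains the same factors, but with the energies assigned differently.

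Dietz, Harney, Richter, Schäfer and Weidenmüller [3] proposed to use the Davis–Boosé functions in its place, after rescaling the four-point function. They supported this with microwave data and simulations. Gorin and Seligman [4] and Ericson, Dietz and Richter [5] obtained approximations by replacing $S$ with a sum of Breit–Wigner terms. None of these approximations has an error estimate.

For $\Gamma\gg d$, the Gaussian statistics anticipated in Ref. [6] were derived from formal asymptotic expansions [7,8]. At a single energy the distributions of $S$-matrix elements are known exactly [9]. From them the Gaussian limit of an off-diagonal element and its first correction were recently obtained [10,11].

We ask two questions.

(i) How large are the corrections to Gaussian statistics at different energies, for arbitrary transmission coefficients?

(ii) Can the known integrals be combined into a formula for the cross-section autocorrelation function with a proven error that vanishes for both small and large $\Gamma/d$?

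Our treatment is entirely analytical. The longer proofs are in the Appendices.

## 2. Framework

We use the model of Refs. [1–3]. A Hamiltonian from the Gaussian orthogonal ensemble (GOE) is coupled to $\Lambda$ channels, and its dimension tends to infinity. In terms of $x=2\pi E/d$ this gives

$$
S(x)=\frac{1-iK(x)}{1+iK(x)},\qquad K(x)=\frac12\sum_n\frac{v_nv_n^T}{x-x_n}. \tag{1}
$$

The $x_n$ are GOE levels of density $1/2\pi$, summed symmetrically. The amplitudes $v_{nc}$ are independent centred Gaussians of variance $t_c=4(1-r_c)/(1+r_c)$, where $r_c=\mathbb E\,S_{cc}$ and $\mathbb E$ is the ensemble average. A choice of channel phases gives $0\le r_c<1$. We put

$$
T_c=1-r_c^2,\qquad \Theta=\sum_cT_c=\frac{2\pi\Gamma}{d},\qquad \theta=\frac1\Theta\sum_cT_c^2,\qquad u=\frac{\varepsilon}{\Gamma}.
$$

Fix channels $a,b$ and write $\delta=\delta_{ab}$, $f=S^{\rm fl}_{ab}=S_{ab}-r_a\delta$ and $f_\pm=f(E\pm\varepsilon/2)$. The known functions [1,2] are

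$$
C^{(2)}(\varepsilon)=\mathbb E f_-f_+^*,\qquad F^{(3)}(\varepsilon)=\mathbb E f_-^2f_+^*,\qquad F^{(4)}(\varepsilon)=\mathbb E f_-^2f_+^{*2}.
$$

We seek the covariance of $|S_{ab}|^2$ at the two energies. It equals [3]

$$
\mathcal C(\varepsilon)=2\delta\,{\rm Re}\big\{r_a^2C^{(2)}(\varepsilon)+r_aC^{(3)}(\varepsilon)+r_aC^{(3)}(-\varepsilon)\big\}+C^{(4)}(\varepsilon), \tag{2}
$$

$$
C^{(3)}(\varepsilon)=\mathbb E f_+^*|f_-|^2,\qquad C^{(4)}(\varepsilon)=\mathbb E|f_+f_-|^2-C^{(2)}(0)^2 .
$$

Averages that contain no conjugated factor vanish by analyticity. Constants implied by $O(\cdot)$ and $\lesssim$ never depend on $\Lambda$, on the $T_c$, or on the energies.

Our first tool concerns overlapping resonances. Let $q_{jk}=\Theta-i(x_j-x_k)$.

**Theorem 1.** *Let each of $f_1,\dots,f_n$, $n\ge2$, be an element $S^{\rm fl}_{a_jb_j}(x_j)$ or its conjugate. For every $m$ and all $\Theta\ge\Theta_0(n,m)$, their joint cumulant is*

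$$
{\rm cum}(f_1,\dots,f_n)=\frac{\prod_j(T_{a_j}T_{b_j})^{1/2}}{\Theta^{n-1}}\Big[\sum_{l<m}\frac{p_l}{\Theta^{l}}+O_{n,m}(\Theta^{-m})\Big]. \tag{3}
$$

*The $p_l$ are polynomials in the bounded quantities $\Theta/q_{jk}$, $r_{a_j}$, $r_{b_j}$ and $\Theta^{-1}\sum_cT_cr_c^i$. For $f_j=f(x_j)$ the leading terms are*

$$
{\rm cum}(f_1,f_3^*)=(1+\delta)T_aT_b\big[q_{13}^{-1}+O(\Theta^{-2})\big], \tag{4}
$$

$$
{\rm cum}(f_1,f_2,f_3^*)=-\delta\,T_a^3\Big[\frac{8r_a}{q_{13}q_{23}}+O(r_a\Theta^{-3}+\Theta^{-4})\Big], \tag{5}
$$

$$
{\rm cum}(f_1,f_2,f_3^*,f_4^*)=(1+\delta)^3T_a^2T_b^2\Big[\frac{\alpha\sigma+2\theta\Theta}{Q}+O(\Theta^{-4})\Big], \tag{6}
$$

*where $\alpha=6-4T_a-4T_b$, $\sigma=q_{13}+q_{24}$ and $Q=q_{13}q_{14}q_{23}q_{24}$.*

The $n$th cumulants of $(\Theta/T_aT_b)^{1/2}f(E+u\Gamma)$ are therefore $O(\Theta^{1-n/2})$. Along any sequence of systems with $\Theta\to\infty$, this function of $u$ converges to Ericson's Gaussian process, in all finite-dimensional distributions and all moments.

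Equation (6) can be checked at equal energies. If all $T_c=1$, $S$ belongs to the circular orthogonal ensemble (COE). Its exact fourth cumulants are

$$
\frac{2}{\Lambda(\Lambda+3)}-\frac{2}{(\Lambda+1)^2}\quad(a\ne b),\qquad \frac{8}{(\Lambda+1)(\Lambda+3)}-\frac{8}{(\Lambda+1)^2}\quad(a=b).
$$

They behave as $-2/\Lambda^3$ and $-16/\Lambda^3$, as Eq. (6) requires. For $a\neq b$ the term $\alpha$ also agrees with Ref. [11]. The term $\theta$ is absent there because the product over channels is approximated by an exponential.

Our second tool concerns isolated resonances. Let $v$ be one of the vectors $v_n$, and put $V=2\,\mathbb E[v_a^4v_b^4|v|^{-6}]$.

**Theorem 2.** *For $\Theta$ below an absolute constant, $C^{(2)}(0)^2\lesssim\Theta V$ and*

$$
C^{(4)}(\varepsilon)=\mathbb E\frac{2v_a^4v_b^4}{|v|^2(|v|^4+\Theta^2u^2)}+O(\Theta V),\qquad
F^{(4)}(\varepsilon)=\mathbb E\frac{2v_a^4v_b^4}{(|v|^2+i\Theta u)^3}+O(\Theta V). \tag{7}
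$$

*Moreover, for all $x,x'$,*

$$
\mathbb E\Big|f(x)f(x')-\int_0^1f\big(x+s(x'-x)\big)^2ds\Big|^2\lesssim\Theta V. \tag{8}
$$

The main term of $C^{(4)}$ is the self-correlation term of the Breit–Wigner model [4,5]. What is new is the error bound for the unitary model (1). It holds even when $V$ is dominated by rare, very narrow resonances.

## 3. Inelastic case ($a\ne b$)

Here $\mathcal C=C^{(4)}$. We keep $\delta$ in the formulas for use in Section 4.

For large $\Theta$, Eq. (6) with $x_1=x_3$ and $x_2=x_4$ gives

$$
C^{(4)}(\varepsilon)=|C^{(2)}(\varepsilon)|^2\Big[1+\frac{2(1+\delta)(\alpha+\theta)}{\Theta}\Big]+O\big(\Theta^{-2}F^{(4)}(0)\big). \tag{9}
$$

With $x_1=x_2$ and $x_3=x_4$ it gives

$$
F^{(4)}(\varepsilon)-2C^{(2)}(\varepsilon)^2=\frac{2(1+\delta)^3T_a^2T_b^2}{\Theta^3}\Big[\frac{\alpha}{(1+iu)^3}+\frac{\theta}{(1+iu)^4}\Big]+O\big(\Theta^{-2}F^{(4)}(0)\big). \tag{10}
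$$

Thus the first correction to Ericson's relation $C^{(4)}=|C^{(2)}|^2$ changes the height of the curve but not its shape.

In Ref. [3] that relation was found to hold at smaller $\Gamma/d$ for the experimental transmission coefficients than for equal ones. Equation (9) suggests a reason. The experiment at $\Gamma/d=1.01$ had $T_1=0.784$, $T_2=0.665$ and absorption $4.903$, for which the correction in the bracket is $0.12$. For 32 channels with $T_c=0.2$ it is $1.44$, at nearly the same $\Gamma/d$. The experiment was close to $T_a+T_b=3/2$, where $\alpha$ vanishes.

We turn to the approximation of Ref. [3],

$$
C^{(4)}_{\rm resc}(\varepsilon)=C^{(4)}(0)\,|F^{(4)}(\varepsilon)|/F^{(4)}(0).
$$

By Eqs. (9) and (10), its error is of first order in $d/\Gamma$:

$$
C^{(4)}-C^{(4)}_{\rm resc}=\frac{1+\delta}{\Theta}\,\frac{u^2\,|C^{(2)}|^2}{1+u^2}\Big[\alpha+\theta\,\frac{3+u^2}{1+u^2}\Big]+O\big(\Theta^{-2}F^{(4)}(0)\big). \tag{11}
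$$

For $\Theta\to0$ at fixed ratios $T_c/\Theta$ its relative error does not vanish, because the two main terms in Eq. (7) decay as $u^{-2}$ and $|u|^{-3}$. In the limit of many equal channels the two shapes are $(1+u^2)^{-1}$ and $(1+u^2)^{-3/2}$. They differ by up to $4/27$, or about 15% of the variance.

The two shapes are related by the triangular average

$$
(\mathcal M\phi)(\varepsilon)=\int_{-1}^1(1-|s|)\,\phi(s\varepsilon)\,ds .
$$

Indeed, elementary integration gives

$$
\mathcal M\frac1{(1+iu)^3}=\frac1{1+u^2},\qquad \mathcal M\frac1{(1+iu)^4}=\frac1{1+u^2}-\frac23\frac{u^2}{(1+u^2)^2}. \tag{12}
$$

We therefore define

$$
\widetilde C^{(4)}=|C^{(2)}|^2\Big[1+\frac{4(1+\delta)}{3}\frac{\theta\Theta}{(1+\Theta)^2}\frac{u^2}{1+u^2}\Big]+\mathcal M\big[F^{(4)}-2(C^{(2)})^2\big]. \tag{13}
$$

**Theorem 3.** *$\widetilde C^{(4)}(0)=C^{(4)}(0)$. For all $a,b,\Lambda,T_c$ and $\varepsilon$,*

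$$
|C^{(4)}(\varepsilon)-\widetilde C^{(4)}(\varepsilon)|\lesssim\min\{\Theta,\Theta^{-2}\}\,F^{(4)}(0). \tag{14}
$$

*Proof.* The first statement follows from the definitions. Since $\mathcal M$ is an average, it preserves uniform error bounds.

For large $\Theta$, apply Eq. (12) to Eq. (10). The second term in the first bracket of Eq. (13) cancels the last term of Eq. (12) to the required order. What remains is Eq. (9).

For small $\Theta$, all terms containing $C^{(2)}$ are $O(\Theta V)$, and $F^{(4)}(0)=V[1+O(\Theta)]$. For each $v$, the first identity in Eq. (12) maps the second integrand in Eq. (7) onto the first.

For intermediate $\Theta$ it suffices that $|C^{(2)}|^2$, $|C^{(4)}|$ and $|F^{(4)}|$ are at most $F^{(4)}(0)$. ∎

The scale $F^{(4)}(0)$ is asymptotic to the variance $C^{(4)}(0)$ for $\Theta\to0$, and to twice the variance for $\Theta\to\infty$.

For intermediate $\Gamma/d$ we can give a numerical bound in one solvable case. Weak antennas in a uniformly absorbing cavity are described by $\theta=0$ and

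$$
f\propto\sum_n\frac{v_{na}v_{nb}}{x-x_n+i\Theta/2}.
$$

Write each denominator as an integral over time, with times $\tau_1+\tau_2=\tau_3+\tau_4=\tau$. Averaging over amplitudes and levels gives

$$
C^{(4)}-|C^{(2)}|^2\propto\int_0^\infty d\tau\,\tau^2e^{-\Theta\tau}\,{\rm Av}\big\{[6+k(\tau)+k(\tau s)+k(\tau s')]\cos(\Theta u\tau s)\big\}.
$$

Here $k$ is the GOE form factor, which increases from 0 to 1, and $6$ is the excess kurtosis of $v_av_b$. The variables $s=|\tau_1-\tau_3|/\tau$ and $s'=|\tau_1-\tau_4|/\tau$ are averaged uniformly over the triangle $s+s'\le1$.

Equation (13) replaces this average of a product by the product of the averages, so its error is a covariance. Let $m={\rm Av}\,k(\tau s)$. Since $k(\tau s)$ and $k(\tau s')$ are negatively correlated, the square bracket has variance at most $2m(k(\tau)-m)$. If $\phi$ is the mean of the cosine, its variance is at most $\frac12+\frac12\phi-\phi^2\le\frac9{16}$. The error, relative to the variance of the cross section, is therefore at most

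$$
\frac34\max_{0\le m\le k\le1}\frac{\sqrt{2m(k-m)}}{6+k+2m}=\frac{3}{4\sqrt{126}}<7\%
$$

for every $\Gamma/d$ and every $\varepsilon$. In the same model the error of $C^{(4)}_{\rm resc}$ tends to $4/27$ as $\Theta\to0$.

## 4. Elastic case ($a=b$)

Theorem 3 covers the four-point term, so it remains to treat $C^{(3)}$. In Ref. [3] it was replaced by $F^{(3)}$, and considerable deviations were seen at $\Gamma\approx d$. Equation (5) shows that the two functions differ already at leading order in $d/\Gamma$:

$$
C^{(3)}\simeq-\frac{8r_aT_a^3}{\Theta^2(1+iu)},\qquad F^{(3)}\simeq-\frac{8r_aT_a^3}{\Theta^2(1+iu)^2}. \tag{15}
$$

The real part of the second changes sign at $\varepsilon=\Gamma$, while that of the first does not. Again an average over the energy difference connects them. We measure the error by

$$
\mathcal N=F^{(4)}(0)+\delta\,r_a^2\,C^{(2)}(0).
$$

**Theorem 4.** *For all $\Lambda,T_c$ and $\varepsilon$,*

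$$
r_a\Big|C^{(3)}(\varepsilon)-\int_0^1F^{(3)}(s\varepsilon)\,ds\Big|\lesssim\min\{\Theta^{1/2},\Theta^{-2}\}\,\mathcal N. \tag{16}
$$

*Proof.* For large $\Theta$ the terms (15) cancel, because $\int_0^1(1+isu)^{-2}ds=(1+iu)^{-1}$. By Eq. (5) the remainder is $\lesssim T_a^3(r_a^2\Theta^{-3}+r_a\Theta^{-4})$. This is $\lesssim\Theta^{-2}\mathcal N$, since

$$
\mathcal N\gtrsim r_a^2T_a^2/\Theta+T_a^4/\Theta^2\ge 2r_aT_a^3\Theta^{-3/2}.
$$

For small $\Theta$, the reflection $x_n\to-x_n$ shows that $f(x)$ and $f(-x)^*$ have the same law as processes. Hence $C^{(3)}=\mathbb E f_+f_-f_+^*$. By Eq. (8) and the Schwarz inequality, the left side of Eq. (16) is $\lesssim r_a[\Theta VC^{(2)}(0)]^{1/2}\lesssim\Theta^{1/2}\mathcal N$.

For intermediate $\Theta$, both three-point functions are bounded by $[C^{(2)}(0)F^{(4)}(0)]^{1/2}$. ∎

For large $\Theta$, $\mathcal N$ is comparable to the variance $\mathcal C(0)$. If channel $a$ dominates all others, the terms in Eq. (2) nearly cancel and $\mathcal N$ can be much larger than the variance.

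## 5. Summary

Question (i) is answered by Theorem 1, which controls all cumulants at all energies and to every order in $d/\Gamma$. The first correction to Ericson's relation is Eq. (9).

The answer to question (ii) is

$$
\mathcal C(\varepsilon)\simeq\delta_{ab}\Big\{2r_a^2\,{\rm Re}\,C^{(2)}(\varepsilon)+4r_a\int_0^1{\rm Re}\,F^{(3)}(s\varepsilon)\,ds\Big\}+\widetilde C^{(4)}(\varepsilon), \tag{17}
$$

with $\widetilde C^{(4)}$ from Eq. (13). The formula is exact at $\varepsilon=0$. Its error, uniformly in $\varepsilon$ and in units of $\mathcal N$, compares with that of Ref. [3] as follows.

| | $\Gamma\ll d$ | $\Gamma\gg d$ |
|---|---|---|
| Ref. [3], inelastic | does not vanish | of order $d/\Gamma$ |
| Eq. (17), inelastic | $O(\Gamma/d)$ | $O((d/\Gamma)^2)$ |
| Eq. (17), elastic | $O((\Gamma/d)^{1/2})$ | $O((d/\Gamma)^2)$ |

No new integrands are needed. The threefold integrals of Refs. [1,2] depend on $\varepsilon$ only through $e^{-i\varphi}$, with $\varphi=\pi(\lambda_1+\lambda_2+2\lambda)\varepsilon/d$. The averages replace this factor by $\sin\varphi/\varphi$ in ${\rm Re}\,F^{(3)}$ and by $4\sin^2(\varphi/2)/\varphi^2$ in $F^{(4)}$.

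Equation (17) remains an approximation, and we have not evaluated the absolute constants in Eqs. (14) and (16). At intermediate $\Gamma/d$ our only numerical bound is the one for weak antennas in Section 3.

## Appendix A. Proof of Theorem 1

We use the circular ("stub") form of the model [12] and loop equations for products of resolvents. Both ideas are established; see Ref. [13] for loop equations and resolvent chains in other settings. Here we need estimates on the real energy axis that depend on the channels only through $\Theta$.

### A.1 Circular form

Let $U$ be an $N\times N$ COE matrix, $\rho={\rm diag}(r_1,\dots,r_\Lambda,1,\dots,1)$ and $T=1-\rho^2$. Define

$$
G_j=(e^{-ix_j/N}U^{-1}-\rho)^{-1},\qquad M_j=1+\rho G_j .
$$

The matrices $G_j$ are symmetric. The $\Lambda\times\Lambda$ matrix $r_a\delta_{ab}-\sqrt{T_aT_b}\,G_{ab}$ equals $(1-iK)/(1+iK)$ with

$$
K_{ab}=\tfrac14\sqrt{t_at_b}\sum_no_{na}o_{nb}\cot\frac{x-x_n}{2N},
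$$

where $e^{-ix_n/N}$ and $o_n$ are the eigenvalues and real eigenvectors of $U$.

As $N\to\infty$ this has the same limit (1) as the GOE. In both ensembles the eigenvectors are Haar distributed and independent of the levels, and the local level processes agree [14]. Levels with $|x_n|>L$ contribute negligibly as $L\to\infty$, by symmetry and the logarithmic bound on the number variance [15]. Since $S$ is bounded, all moments converge.

We may therefore study $S^{\rm fl}_{ab}=-\sqrt{T_aT_b}\,G_{ab}$ with bounds uniform in large $N$. In Lemmas 1 and 2 we first take all entries of $\rho$ below 1, so that all functions are smooth, and put $\Theta={\rm Tr}\,T$. The uniform moment bounds then allow entries to tend to 1.

Multiplying $G_j^{-1}+\rho$ by $G_k^{*-1}+\rho$ gives

$$
G_j\big(T+e^{i(x_k-x_j)/N}-1\big)G_k^*=1+G_j\rho+\rho G_k^*. \tag{A1}
$$

For $j=k$ this implies ${\rm Re}\,M_{\mu\mu}\ge\frac12$.

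### A.2 Loop equations

Put $h=\Theta/N$, $B=T+h$ and $\langle\cdot\rangle=\Theta^{-1}{\rm Tr}(\cdot)$. An *insertion* is a deterministic diagonal matrix $A$ with $|A|\lesssim B$. Products of insertions with one another and with $\rho$ are insertions. A *chain* of length $n$ is $\langle A_1L_1\cdots A_nL_n\rangle$, where each *letter* $L_i$ is some $G_j$ or $G_j^*$. A chain is *pure* if $n\ge1$ and all or none of its letters are conjugated.

Estimates of random quantities are meant in every $L^p$, for $\Theta$ large enough. Constants may depend on $p$ and on the lengths.

The COE is invariant under $U\to WUW^T$ for unitary $W$. Hence the derivation $\partial U=XU+UX^T$ has zero mean on smooth functions, for anti-Hermitian $X$ and, by linearity, for all $X$. It acts as

$$
\partial G=M^TXG+GX^TM,\qquad \partial G^*=-G^*XM^*-M^\dagger X^TG^*.
$$

Write $\partial_{\mu\nu}$ for $X=e_\mu e_\nu^T$. For diagonal $A,D$, a matrix function $P$ and a scalar function $\phi$,

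$$
\sum_{\mu\nu}A_\mu D_\nu\,\mathbb E\,\partial_{\mu\nu}(P_{\nu\mu}\phi)=0. \tag{A2}
$$

The sum is evaluated by three rules.

- A term $YX^TZ$ in $\partial P$ gives ${\rm Tr}(DY)\,{\rm Tr}(AZ)$.
- A term $YXZ$ in $\partial P$ gives ${\rm Tr}(DYAZ^T)$.
- A term ${\rm Tr}(ZX^T)={\rm Tr}(Z^TX)$ in $\partial\phi$ gives ${\rm Tr}(DPAZ)$.

Let $A,D$ be insertions, $P$ a product of $n$ letters separated by insertions, and $\phi$ a polynomial in chains $\xi$. Then

$$
\mathbb E\Big[\phi\sum_{l=1}^n\pm\langle DY_l\rangle\langle AZ_l\rangle\Big]=\frac1\Theta\,\mathbb E[\phi\,\Xi]+\frac1{\Theta^2}\sum_\xi\mathbb E\Big[\frac{\partial\phi}{\partial\xi}\,\Xi_\xi\Big]. \tag{A3}
$$

The sum on the left runs over the letters of $P$. For $P=P'GP''$ the sign is $+$, with $Y=P'G$ and $Z=MP''$. For $P=P'G^*P''$ the sign is $-$, with $Y=P'M^\dagger$ and $Z=G^*P''$. The quantities $\Xi$ and $\Xi_\xi$ are finite signed sums of chains, of lengths at most $n+1$ and $n+1+{\rm length}(\xi)$. Each has an insertion containing the factor $D$.

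For $P=G_k^*\cdots G_j$ we choose

$$
D=\omega_{jk}\big(T+e^{i(x_k-x_j)/N}-1\big)=\omega_{jk}T+(1-\omega_{jk})h, \tag{A4}
$$

with $\omega_{jk}$ fixed by $\langle D\rangle=1$. Then $\omega_{jk}\to\Theta/q_{jk}$, so $|\omega_{jk}|\le2$ for large $N$.

With this choice the first letter contributes $-\langle DM_k^\dagger\rangle\langle AP\rangle$ to Eq. (A3). The last contributes $\langle DP\rangle\langle AM_j\rangle$, and Eq. (A1) shortens $\langle DP\rangle$. Thus every letter but the first contributes products of two chains, each shorter than $n$, of total length at most $n+1$.

**Lemma 1.** *Every chain is $O(1)$.*

*Proof.* Let $z=G_{\mu\mu}$. In Eq. (A2) take $A=e_\mu e_\mu^T$, $D=T$, $P=G^*$ and $\phi=z|z|^{2p-2}$. This gives

$$
\mathbb E\big[{\rm Tr}(TM^*)|z|^{2p}\big]=\mathbb E\Big[|z|^{2p-2}\big\{2pM_{\mu\mu}(GTG^*)_{\mu\mu}-(2p-1)z(G^*TM^*)_{\mu\mu}\big\}\Big].
$$

By Eq. (A1), $(GTG^*)_{\mu\mu}\le1+2|z|$, and hence $|(G^*TM^*)_{\mu\mu}|\le1+3|z|$. The curly bracket is therefore at most $2p(3+7|z|^2)$ in modulus. Since ${\rm Re\,Tr}(TM^*)\ge\Theta/2$, we obtain

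$$
\mathbb E|G_{\mu\mu}|^{2p}\le p!\,(24/\Theta)^p\qquad(\Theta\ge56p).
$$

Minkowski's inequality now bounds all chains of length one.

Let $R=B^{1/2}GB^{1/2}$ and $\chi_n=\Theta^{-1}\|R\|_n^n$, with the Schatten norm. All $G_j$ have the same law. By Hölder's inequality it suffices to bound $\chi_n$ for even $n$, where it is the chain $\langle(BG^*BG)^{n/2}\rangle$. Odd $n$ follow from $\chi_n^2\le\chi_{n-1}\chi_{n+1}$.

We use induction on even $n$ and apply Eq. (A3) with $A=B$, $D=T$ and $\phi=\chi_n^{p-1}$. Equation (A1) gives

$$
\|T^{1/2}GB^{1/2}\|_{2n}^2=\|B+R^*\rho+\rho R\|_n\lesssim\Theta^{1/n}+\|R\|_n .
$$

In Hölder's inequality, the two letters adjacent to $T$ thus count as one. Consequently

$$
|\Xi|\lesssim1+\chi_n,\qquad |\Xi_\xi|\lesssim1+\chi_{2n}\le1+\Theta\chi_n^2 .
$$

For $n=2$ the shorter chains have length at most one. For $n\ge4$ at most one factor in each product has length $n-1$, and that factor is $\lesssim(\chi_{n-2}\chi_n)^{1/2}$. Using ${\rm Re}\langle TM^\dagger\rangle\ge\frac12$, we find

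$$
\mathbb E\chi_n^p\lesssim\mathbb E\big[Z(1+\chi_n)^{p-1/2}\big]+\Theta^{-1}\mathbb E(1+\chi_n)^p,
$$

where $Z=O(1)$ by induction. Young's inequality completes the proof for large $\Theta$. ∎

**Lemma 2.** *Every chain has the form $\xi=\xi^\circ+\eta$, with $\xi^\circ$ deterministic and $\eta=O(1/\Theta)$. For pure chains $\xi^\circ=0$. Each moment $\mathbb E[\eta_1\cdots\eta_m]$ has an expansion in $1/\Theta$ that starts at order $\Theta^{-m}$, with uniform remainders. The $\xi^\circ$ and all coefficients are polynomials in the $\omega_{jk}$ and in traces $\langle A\rangle$ of insertions.*

*Proof.* We use induction on the length.

For a pure chain $\xi=\langle A_1G_1\cdots A_nG_n\rangle$, take $D=A_1$ and $A=h$ in Eq. (A3). The last letter contributes $\xi\langle hM_n\rangle$, and ${\rm Re}\langle hM_n\rangle\ge\frac12$. The other letters contribute products of two pure chains, the first of which is shorter than $\xi$. These terms are $O(1/\Theta)$.

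Any other chain of positive length can be written as $\langle AP\rangle$ with $P=G_k^*\cdots G_j$. Use Eq. (A4). The coefficient of $\xi$ is $-\langle DM_k^\dagger\rangle=-1+O(1/\Theta)$. Define $\xi^\circ$ as the sum of the other terms on the left of Eq. (A3), with each shorter chain replaced by its deterministic part.

In both cases the choice $\phi=\eta^*|\eta|^{2p-2}$ and Lemma 1 give, in the $L^{2p}$ norm,

$$
\|\eta\|^{2p}\lesssim\Theta^{-1}\|\eta\|^{2p-1}+\Theta^{-2}\|\eta\|^{2p-2}.
$$

Hence $\eta=O(1/\Theta)$.

For the expansion, give $\Theta^{-k}\mathbb E[\eta_1\cdots\eta_m]$ the weight $k+m$. A term of weight $w$ is $O(\Theta^{-w})$. Apply the same loop equation to $\eta_1$ with $\phi=\eta_2\cdots\eta_m$, and write every chain as $\xi^\circ+\eta$. This expresses the term through finitely many others. Each has either higher weight, or the same weight and fewer factors, or the same weight and number of factors but smaller total length. The iteration therefore terminates at each weight. ∎

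The recursion for $\xi^\circ$ gives

$$
\langle G_1AG_3^*A'\rangle^\circ=\omega_{13}\langle A\rangle\langle A'\rangle,\qquad
\langle G_1AG_3^*A'G_2A''\rangle^\circ=\omega_{13}\omega_{23}\langle A\rangle\langle A'\rangle\langle\rho A''\rangle. \tag{A5}
$$

Let $\Pi$ project onto the indices with $\rho_\mu=1$, and take $A=h\Pi$. As $N\to\infty$ we have $\langle A\rangle\to1$, while $\langle A^2\rangle$ and $\langle AD\rangle$ tend to zero. In this limit

$$
\langle G_2AG_3^*AG_4^*AG_1A\rangle^\circ=\omega_{23}(\omega_{14}\omega_{24}+\omega_{13}\omega_{14})=\Theta^3\sigma/Q, \tag{A6}
$$

$$
\begin{aligned}
\langle G_1AG_3^*AG_2AG_4^*A\rangle^\circ&=\omega_{13}(\omega_{14}\omega_{24}+\omega_{23}\omega_{24})+\omega_{14}\omega_{23}\omega_{24}\big(1-\langle\rho^2D\rangle\big)\\
&=\Theta^3(\sigma+\theta\Theta)/Q .
\end{aligned} \tag{A7}
$$

In Eq. (A6) both inner letters split off a pure chain and do not contribute. In Eq. (A7) the letters $G_2$ and $G_4^*$ give the two parts of $1-\langle\rho^2D\rangle=\omega_{13}\theta$.

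### A.3 The observed channels

Close the channels that occur in Eq. (3) by setting their $r_c$ equal to 1. Call the resulting matrix $G^0$, and its block on these channels $g$. The corresponding block of $G$ is

$$
g(1+\kappa g)^{-1}=g-g\kappa g+g\kappa g\kappa g-\cdots,\qquad\kappa={\rm diag}(1-r_c). \tag{A8}
$$

We apply the lemmas to $G^0$. Closing the channels lowers $\Theta$ by at most $2n$. Since $|q_{jk}|\ge\Theta$, the results can be re-expanded uniformly in the original parameters.

The law of $G^0$ is invariant under rotations of the range of its projector $\Pi$. Let $w$ be a standard real Gaussian matrix with columns in that range, one for each observed channel. By polar decomposition, $w^TG^0w/N$ has the law of $YgY$, where $Y=(w^Tw/N)^{1/2}$ is independent of $g$. As $Y^{\pm1}\to1$ in every $L^p$, we may replace $g$ by $w^TG^0w/N$.

At fixed $U$ its entries are Gaussian quadratic forms. The joint cumulant of $n$ of them is

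$$
2^{n-1}\Theta^{1-n}\sum{\rm tr}(e^{a_1b_1}\cdots e^{a_nb_n})\,\langle AL_1\cdots AL_n\rangle, \tag{A9}
$$

where $A=h\Pi$, $e^{ab}=\frac12(e_ae_b^T+e_be_a^T)$, and the sum runs over the $(n-1)!$ cyclic orders.

Now average over $U$ by the law of total cumulance. By Lemma 2, partitions into two or more blocks contribute $O(\Theta^{-n})$. Each $n$th cumulant of $g$ thus has an expansion starting at $\Theta^{1-n}$. Its leading term is Eq. (A9) with $\xi^\circ$ in place of $\xi$, and vanishes for pure chains. In particular $g=O(\Theta^{-1/2})$.

By Eq. (A1), $g+g^\dagger\ge-1$, so $\|(1+\kappa^{1/2}g\kappa^{1/2})^{-1}\|\le2$. The series (A8) can therefore be truncated with an error smaller than any prescribed power of $1/\Theta$.

A cumulant of $n$ monomials in $g$ is a sum over the partitions of their factors that connect all $n$ monomials [16]. A block of $s$ factors contributes $O(\Theta^{1-s})$, and connectedness requires $\sum(s-1)\ge n-1$. This proves Eq. (3). The leading term comes from the tree-like partitions, for which equality holds. The traces $\langle A\rangle$ that occur tend to combinations of 1 and the sums $\Theta^{-1}\sum_cT_cr_c^i$.

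It remains to list the trees. By Eqs. (A5) and (A9), the pairs $(g_{ab},g_{ab})$ and $(g_{aa},g_{aa})$ have the values $1/q$ and $2/q$, for $a\ne b$. The triples $(g_{aa},g_{ab},g_{ab})$ and $(g_{aa},g_{aa},g_{aa})$ have the values $2/(qq')$ and $8/(qq')$. Each block must contain both conjugated and unconjugated factors. This gives Eq. (4).

For $a=b$ the third cumulant of $G_{aa}$ is, to leading order,

$$
\frac{8-2\kappa_a\cdot2\cdot2}{q_{13}q_{23}}=\frac{8r_a}{q_{13}q_{23}}.
$$

With the other channels fixed, the correction is a polynomial in $r_a$ with coefficients $O(\Theta^{-3})$, plus $O(\Theta^{-4})$. At $r_a=0$ the exact cumulant vanishes, by invariance under a change of the phase of channel $a$. The constant coefficient is therefore $O(\Theta^{-4})$. For $a\ne b$ the cumulant vanishes by sign symmetry. This proves Eq. (5).

For the fourth cumulant, four cyclic orders in Eq. (A9) give Eq. (A6) and two give Eq. (A7). The eight trees made of a triple and a pair have energy factors that sum to $4\sigma/Q$. The four paths made of three pairs have energy factors that sum to $2\sigma/Q$. After multiplication by $Q$, the contributions are:

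| Blocks | $a\ne b$ | $a=b$ |
|---|---|---|
| one quadruple | $6\sigma+2\theta\Theta$ | $48\sigma+16\theta\Theta$ |
| triple and pair | $-8(\kappa_a+\kappa_b)\sigma$ | $-128\kappa_a\sigma$ |
| three pairs | $4(\kappa_a^2+\kappa_b^2)\sigma$ | $64\kappa_a^2\sigma$ |

Since $T_c=2\kappa_c-\kappa_c^2$, the columns sum to Eq. (6). ∎

## Appendix B. Proof of Theorem 2

We compare $f$ with the Breit–Wigner term of the nearest level. The comparison is direct when the background of the other levels is small. The exact fourth moment then shows that the remaining configurations contribute little.

### B.1 Averages over one level

Put

$$
\beta=\frac{\sqrt{T_aT_b}}{\Theta},\qquad p_a=v_a^2+\frac{T_a}{\Theta}|v|^2,\qquad \zeta=1+\frac{|v|^2}{\Theta}+\frac{v_a^2}{T_a}+\frac{v_b^2}{T_b},\qquad e(y)=\frac{\sqrt{p_ap_b}}{|y+i|v|^2/2|}.
$$

Note that $t_c=T_c[1+O(\Theta)]$. Writing $|v|^{-6}$ as a Laplace integral gives

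$$
V=c_0\,t_a^2t_b^2\int_0^\infty\frac{s^2\,\Psi(s)\,ds}{(1+2t_as)^2(1+2t_bs)^2},\qquad\Psi(s)=\prod_c(1+2t_cs)^{-1/2}, \tag{B1}
$$

where $c_0=9$ for $a\ne b$ and $c_0=105$ for $a=b$. We claim that

$$
\beta^4\Theta\lesssim V,\qquad \mathbb E\,\zeta\!\int e^4dy\lesssim V,\qquad\beta\,\mathbb E\,\zeta\!\int e^3dy\lesssim V. \tag{B2}
$$

The first bound comes from the range $s\le1/\Theta$ in Eq. (B1). For the second, $\int e^4dy$ is at most a constant times

$$
\frac{v_a^4v_b^4}{|v|^6}+\frac{T_b^2}{\Theta^2}\frac{v_a^4}{|v|^2}+\frac{T_a^2}{\Theta^2}\frac{v_b^4}{|v|^2}+\beta^4|v|^2 .
$$

The Laplace weight $e^{-s|v|^2}$ only lowers the variances, so the factor $\zeta$ costs a constant in each average. Further,

$$
\mathbb E[v_a^4/|v|^2]=3t_a^2\int_0^\infty\Psi(s)(1+2t_as)^{-2}ds .
$$

In the second term the range $s\le1/\Theta$ contributes $O(\beta^4\Theta)$. For $s\ge1/\Theta$ use $\Theta^{-2}\lesssim s^2/(1+2t_bs)^2$ and compare with Eq. (B1). The third term is treated in the same way.

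The last bound in Eq. (B2) follows from the first two by Hölder's inequality, which gives $\mathbb E\,\zeta\int e^3dy\lesssim V^{3/4}\Theta^{1/4}$.

### B.2 The fourth moment

For a function $\phi$ write $[\phi]=\phi(\lambda_1)+\phi(\lambda_2)-2\phi(-\lambda)$. Let $\mu_a(z)=T_az/(1+T_az)$ and $\nu_a(z)=T_a^2z(1+z)/(1+T_az)^2$. The result of Ref. [2], as given in the Appendix of Ref. [3], is

$$
F^{(4)}(0)=\frac14\int_{\lambda_1\ge\lambda_2\ge0}\!\!d\lambda_1d\lambda_2\int_0^1\!d\lambda\,\frac{(\lambda_1-\lambda_2)\,J\,\mathcal F}{(\lambda+\lambda_1)^2\sqrt{\lambda_1(1+\lambda_1)}}\prod_c\frac{1-T_c\lambda}{\sqrt{(1+T_c\lambda_1)(1+T_c\lambda_2)}},
$$

where $J=\lambda(1-\lambda)(\lambda+\lambda_2)^{-2}\{\lambda_2(1+\lambda_2)\}^{-1/2}$ and

$$
\begin{aligned}
\mathcal F={}&\big([\nu_a]+\tfrac12r_a^2[\mu_a]^2\big)\big([\nu_b]+\tfrac12r_b^2[\mu_b]^2\big)+\delta\Big\{[\nu_a]^2+4[\nu_a^2]+r_a^4[\mu_a^2]\big([\mu_a^2]+[\mu_a]^2\big)\\
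&+r_a^2\big([\mu_a]^2[\nu_a]+8[\mu_a][\mu_a\nu_a]+8[\mu_a^2\nu_a]\big)\Big\}.
\end{aligned}
$$

We have $\iint\lambda_2J\,d\lambda\,d\lambda_2<\infty$ and $\iint J\,d\lambda\,d\lambda_2=2$. For the latter, integrate over $\lambda$ and put $\lambda_2=\sinh^2s$; the remaining integrand is the derivative of $2\sinh 2s\,\ln\coth s$.

For $\lambda_1\le1$ we have $|\mathcal F|\lesssim T_a^2T_b^2(\lambda+\lambda_1)^2$. This range contributes $O(T_a^2T_b^2)\lesssim\Theta V$.

For $\lambda_1\ge1$ put $\ell_a=\mu_a(\lambda_1)$ and $z=(1+\lambda_2)(\Theta+1/\lambda_1)$. We use $T_a=\ell_a(T_a+1/\lambda_1)$ and $\lambda_2\le\lambda_1$. At the arguments $\lambda_2$ and $-\lambda$, both $\mu_a/\ell_a$ and $\nu_a/\ell_a^2$ are then $O(\min\{1,z\})$. Also $\nu_a(\lambda_1)=\ell_a^2(1+1/\lambda_1)$.

The coefficients in $\mathcal F$ are nonnegative and sum to at most $c_0/4$. Hence $\mathcal F\le\frac14c_0\,\ell_a^2\ell_b^2\,(1+O(z))$, and this range contributes at most

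$$
\frac{c_0}8\int_1^\infty\frac{d\lambda_1}{\lambda_1^2}\,\ell_a^2\ell_b^2\prod_c(1+T_c\lambda_1)^{-1/2}\big(1+O(\Theta+1/\lambda_1)\big).
$$

With $\lambda_1=2s$, the main term is at most the integral (B1) with $T_c$ in place of $t_c$. By the definition of $V$, that replacement changes $V$ by a factor $1+O(\Theta)$. The correction $1/\lambda_1$ is at most $\Theta$ for $\lambda_1\ge1/\Theta$, and contributes $O(T_a^2T_b^2/\Theta^2)\lesssim\Theta V$ otherwise. Therefore

$$
\mathbb E|f|^4\le V+O(\Theta V). \tag{B3}
$$

### B.3 The nearest level

Let

$$
b_n(x)=\frac{-i\,v_{na}v_{nb}}{x-x_n+i|v_n|^2/2}.
$$

Let $n(x)$ label the level nearest to $x$, and put $b(x)=b_{n(x)}(x)$. Integration over $x_n$ shows that the main terms in Eq. (7) are $\mathbb E\sum_n|b_n(x)b_n(x')|^2$ and $\mathbb E\sum_nb_n(x)^2b_n(x')^{*2}$, with $x'-x=\Theta u$.

We use the following properties of GOE levels [14].

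- The correlation functions are bounded.
- The pair correlation vanishes linearly at zero spacing.
- The two-level cluster function is integrable.
- The three-level cluster function at $(0,y,z)$ is $O((1+|y|)^{-1}(1+|z|)^{-1})$.

The first property and the Schwarz inequality give

$$
\mathbb E\sum_{m\ne n}|b_m(x)|^2|b_n(x')|^2\lesssim\Big(\mathbb E\frac{v_a^2v_b^2}{|v|^2}\Big)^2\lesssim\Theta V. \tag{B4}
$$

Given a level at $x_n$, the probability that it is not the nearest to $x$ is $\lesssim|x-x_n|$. Since $|x-x_n||b_n(x)|^2\le v_{na}^2v_{nb}^2/|v_n|^2$, Eq. (B2) gives

$$
\mathbb E\sum_{n\ne n(x)}|b_n(x)|^2|b_n(x')|^2\lesssim\mathbb E\frac{v_a^4v_b^4}{|v|^4}\lesssim\Theta V. \tag{B5}
$$

Thus $\mathbb E|b(x)b(x')|^2$ and $\mathbb E\,b(x)^2b(x')^{*2}$ equal the main terms in Eq. (7) up to $O(\Theta V)$. The same two bounds give

$$
\mathbb E\Big|b(x)b(x')-\sum_nb_n(x)b_n(x')\Big|^2\lesssim\Theta V. \tag{B6}
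$$

### B.4 The background

Let $K'(x)$ be $K(x)$ without the level $n(x)$. Let $\Omega$ be diagonal, with entries $\sqrt{\Theta/T_c}$ for $c=a,b$ and 1 otherwise. Put $k(x)=\|\Omega K'(x)\Omega\|_2$, with the Hilbert–Schmidt norm.

With $M=(1+iK')^{-1}$, $v=v_{n(x)}$, $w=Mv$ and $y=x-x_{n(x)}$, the rank-one resolvent formula reads

$$
S-1=2(M-1)-\frac{i\,ww^T}{y+\frac i2v^Tw}.
$$

Since $\|M\|\le1$, we have $|w_a-v_a|\le k\sqrt{T_a/\Theta}\,|v|$, $|v^Tw-|v|^2|\le k|v|^2$ and $|(M-1)_{ab}|\le(k+k^2)\beta$. Write $e_x$ for $e(y)$ evaluated at the nearest level. For $k(x)\le\frac12$ it follows that

$$
|b(x)|\le e_x,\qquad|f(x)-b(x)|\lesssim(k(x)+\Theta)(e_x+\beta). \tag{B7}
$$

Next we show that for all $x,x'$ and $j=3,4$,

$$
\mathbb E\,k(x')^2\lesssim\Theta^2,\qquad\mathbb E\big[k(x')\,e_x^j\big]\lesssim\Theta\;\mathbb E\,\zeta\!\int e^jdy. \tag{B8}
$$

Define

$$
R=\Big({\sum_m}'(x'-x_m)^{-2}\Big)^{1/2}+\Big|{\sum_m}'(x'-x_m)^{-1}\Big|,
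$$

where the prime omits the level nearest to $x'$. At fixed levels, the average of $k(x')^2$ is $\lesssim\Theta^2R^2$. If one vector $v_n$ is fixed as well, the average of $k(x')$ is $\lesssim\Theta\,\zeta(v_n)R$. We bound $e_x^j$ by the sum over all levels. It then suffices that $\mathbb ER^2\lesssim1$, and that $R$ has bounded mean given a level at an arbitrary point.

Consider first levels at a distance $y\le1$ from $x'$. Such a level enters $R$ only if another level is closer. That costs a factor $O(y)$, which cancels the singularity $1/y$. The factor comes from the bounded correlation functions or, if the closer level is the given one, from level repulsion. In the diagonal terms of $\mathbb ER^2$ both factors are available and cancel $1/y^2$. The off-diagonal terms are bounded by the finite integral of $\min\{y,z\}/(yz)$ over the unit square.

For the distant levels, expand the second moment in cluster functions. The function $y^{-1}1_{|y|>1}$ is square integrable and has zero principal value. The remaining terms are bounded by the last two properties listed in B.3, with or without a given level. This proves Eq. (B8).

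### B.5 Conclusion

Let $\mathcal G$ be the event that $k(x)$ and $k(x')$ are both at most $\frac12$. Put $\hat k=\Theta+k(x)+k(x')$ and $\hat e=e_x+e_{x'}$. By Eq. (B7), replacing $f$ by $b$ in a product of four factors at $x,x'$ changes it on $\mathcal G$ by at most a constant times

$$
\hat k\,\hat e^4+\hat k\,\beta\,\hat e^3+\hat k^2\beta^4 .
$$

The same expression bounds $|f(x)f(x')-b(x)b(x')|^2$ on $\mathcal G$. Its mean is $O(\Theta V)$ by Eqs. (B2) and (B8).

Outside $\mathcal G$ we have $\hat k\ge\frac12$, so $\mathbb E[|b(x)|^4;\mathcal G^c]\lesssim\Theta V$. Hence $\mathbb E[|f(x)|^4;\mathcal G]=V+O(\Theta V)$. Subtracting this from Eq. (B3) gives

$$
\mathbb E\big[|f(x)|^4;\mathcal G^c\big]\lesssim\Theta V,
$$

and likewise at $x'$. By Hölder's inequality $\mathcal G^c$ contributes $O(\Theta V)$ to every four-point average. We may therefore replace $b$ by $f$ in the conclusions of B.3, including the term $b(x)b(x')$ in Eq. (B6).

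For $x=x'$, that version of Eq. (B6) and Eq. (B4) give

$$
C^{(2)}(0)\le\mathbb E\sum_n|b_n|^2+O\big((\Theta V)^{1/2}\big)\lesssim(\Theta V)^{1/2}.
$$

This proves the first statement of Theorem 2 and completes Eq. (7). Finally, Feynman's parameter formula gives, for each level,

$$
b_n(x)b_n(x')=\int_0^1b_n\big(x+s(x'-x)\big)^2ds .
$$

Summing over $n$ and applying Eq. (B6) to both sides proves Eq. (8). ∎

## References

[1] J. J. M. Verbaarschot, H. A. Weidenmüller, M. R. Zirnbauer, Phys. Rep. 129 (1985) 367.

[2] E. D. Davis, D. Boosé, Phys. Lett. B 211 (1988) 379; Z. Phys. A 332 (1989) 427.

[3] B. Dietz, H. L. Harney, A. Richter, F. Schäfer, H. A. Weidenmüller, Phys. Lett. B 685 (2010) 263, arXiv:0912.4407.

[4] T. Gorin, T. H. Seligman, Phys. Rev. E 65 (2002) 026214.

[5] T. E. O. Ericson, B. Dietz, A. Richter, Phys. Rev. E 94 (2016) 042207.

[6] T. Ericson, Ann. Phys. (N.Y.) 23 (1963) 390; D. M. Brink, R. O. Stephen, Phys. Lett. 5 (1963) 77.

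[7] D. Agassi, H. A. Weidenmüller, G. Mantzouranis, Phys. Rep. 22 (1975) 145.

[8] Z. Pluhař, H. A. Weidenmüller, arXiv:1210.0720; arXiv:1306.2463.

[9] Y. V. Fyodorov, D. V. Savin, H.-J. Sommers, J. Phys. A 38 (2005) 10731; A. Nock, S. Kumar, H.-J. Sommers, T. Guhr, Ann. Phys. 342 (2014) 103.

[10] S. Köhnes, J. Che, B. Dietz, T. Guhr, arXiv:2603.12068.

[11] S. Köhnes, T. Guhr, arXiv:2610.25103.

[12] P. W. Brouwer, M. Büttiker, Europhys. Lett. 37 (1997) 441; P. W. Brouwer, K. M. Frahm, C. W. J. Beenakker, Waves Random Media 9 (1999) 91.

[13] A. Guionnet, J. Novak, J. Funct. Anal. 268 (2015) 2851; G. Cipolloni, L. Erdős, D. Schröder, *Optimal multi-resolvent local laws for Wigner matrices*, Electron. J. Probab. 27 (2022).

[14] M. L. Mehta, *Random Matrices*, 3rd ed., Elsevier, 2004.

[15] J. Najnudel, B. Virág, arXiv:1904.00858.

[16] V. P. Leonov, A. N. Shiryaev, Theory Probab. Appl. 4 (1959) 319.
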